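\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{\hfill\mbox{$\square$}\medskip}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A Short Proof of the Variational Principle\\ of KPP Front Speeds\\
in Temporally Random Shear Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the variational principle of Nolen and Xin for
Kolmogorov-Petrovsky-Piskunov (KPP) front speeds in shear flows that are random
in time. The main step is an inequality obtained by completing a square. It shows
that, in a frame moving at any speed, the linearized evolution reproduces a wide
Gaussian up to a factor controlled by the Legendre transform of the Lyapunov
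exponent. Finitely many applications of this inequality give the sharp lower bound
on the speed. The proof uses no large deviation principle, stopping times,
concentration estimates or viscosity solutions. It applies to every stationary
ergodic shear whose maximum over the period cell has finite mean, so the shear
need not be Gaussian or have integrable correlations.
\end{abstract}

\section{Introduction}

A flame or an invading population carried by a fluctuating flow is commonly
modeled by a reaction-diffusion equation with random advection (see \cite{Xin}).
One wants to read off the large time speed of the front from a linear problem.
For KPP fronts in temporally random Gaussian shear flows, Nolen and Xin \cite{NX}
did this by a variational formula involving an almost sure Lyapunov exponent.
Here we prove their result by a direct comparison argument, under weaker
hypotheses.

The equation is
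\begin{equation}\label{eq}
u_t=\frac12\Delta_z u+b(y,t)\,u_x+f(u),\qquad u(x,y,0)=u_0(x),
\end{equation}
where $z=(x,y)\in\R\times\R^{n-1}$ and $n\ge2$. The reaction $f\in C^1([0,1])$
vanishes at $0$ and $1$ and satisfies $0<f(u)\le f'(0)u$ in between. The datum
$u_0:\R\to[0,1]$ is measurable, vanishes outside some interval $[-R,R]$, and is not
zero almost everywhere.

In periodic media, formulas for the speed originate with G\"artner and Freidlin
\cite{GF,FR}, who used large deviations. Other proofs rely on viscosity solutions
\cite{ES,MS} or on monotone recursions in the manner of Weinberger \cite{We}; see
\cite{Ro} for a recent account. The results for more general time dependence in
\cite{Sh,NR,BN,ZZ} assume a bounded drift, which excludes Gaussian shears.
Unbounded drifts are treated in \cite{NX} and, for incompressible space-time
random flows, in \cite{NX2}. Both papers construct a large deviation principle for
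the diffusion in the flow and then transfer it to the nonlinear equation.

We now list the hypotheses. Let $D=(\R/L\mathbb{Z})^{n-1}$ be the period cell, and
let $b(y,t)=b(y,t,\hat\omega)$ be a random field on a probability space
$(\hat\Omega,\hat{\mathcal F},Q)$.
\begin{itemize}
\item[{\bf A1:}] (Periodicity in $y$) For every $\hat\omega$, the map
$t\mapsto b(\cdot,t)$ is continuous from $[0,\infty)$ into the Lipschitz functions
on $D$.
\item[{\bf A2:}] (Stationarity in $t$) There are measure preserving maps $\tau_s$,
$s\ge0$, with $b(y,t+s,\hat\omega)=b(y,t,\tau_s\hat\omega)$.
\item[{\bf A3:}] (Ergodicity) An event invariant under all the $\tau_s$ has
probability $0$ or $1$.
\item[{\bf A4$'$:}] (Integrability) The process $\beta(t)=\max_{y\in D}\abs{b(y,t)}$
satisfies $E_Q[\beta(0)]<\infty$.
\end{itemize}
In \cite{NX} the field is centered Gaussian and satisfies A1--A3, together with
three conditions A4--A6 on its covariance. Such a field satisfies A4$'$. Indeed,
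by Fernique's theorem \cite{Fe} the norm of a centered Gaussian element of a
separable Banach space has finite moments of all orders, and this applies to
$b(\cdot,0)\in C(D)$. Thus the three statements below contain Lemma 1.1 and
Theorems 1.1 and 1.2 of \cite{NX} (we use the numbering of the arXiv version).

Let $(W_1,W_2)\in\R\times\R^{n-1}$ be a standard Wiener process started at the
origin. The symbols $P$ and $E$ refer to this process, with $\hat\omega$ held
fixed. The diffusion associated with (\ref{eq}) has first component
\[
X^{z,t}(s)=x+W_1(s)+\int_0^s b(y+W_2(r),t-r)\,dr,\qquad 0\le s\le t .
\]

\begin{lem}\label{lem:mu}
Under A1--A3 and A4$'$ there is a deterministic convex function $\mu:\R\to\R$ such
that, $Q$-almost surely,
\begin{equation}\label{mu}
\mu(\lambda)=f'(0)+\lim_{t\to\infty}\frac1t\log E\big[e^{-\lambda X^{z,t}(t)}\big]
\qquad\text{for all }\lambda\in\R,\ z\in\R^n.
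\end{equation}
It satisfies $\mu(0)=f'(0)$, and $\mu(\lambda)/\abs\lambda\to\infty$ as
$\abs\lambda\to\infty$. If $b$ and $-b$ have the same law, as in the centered
Gaussian case, then $\mu$ is even and positive.
\end{lem}

Define
\begin{equation}\label{H}
H(c)=\sup_{\lambda\in\R}\,[c\lambda-\mu(\lambda)],\qquad
c^*=\inf_{\lambda>0}\frac{\mu(\lambda)}{\lambda},\qquad
c_*=\sup_{\lambda<0}\frac{\mu(\lambda)}{\lambda}.
\end{equation}
The function $H$ is finite and convex, hence continuous. Its minimum is
$-f'(0)<0$, attained at any subgradient of $\mu$ at $0$. The definitions give
$\{H\le0\}=[c_*,c^*]$, and so $\{H<0\}=(c_*,c^*)$. When $\mu$ is even, $c_*=-c^*$.

\begin{theo}[Upper bound on front speed]\label{th:up}
Assume A1--A3 and A4$'$. Almost surely, for every closed set $F\subset\{H>0\}$,
the solution of (\ref{eq}) satisfies
\[
\lim_{t\to\infty}\ \sup_{c\in F,\,y\in D}u(ct,y,t)=0 .
\]
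\end{theo}

\begin{theo}[Lower bound on front speed]\label{th:low}
Assume A1--A3 and A4$'$. Almost surely, for every compact set $K\subset\{H<0\}$,
the solution of (\ref{eq}) satisfies
\[
\lim_{t\to\infty}\ \inf_{c\in K,\,y\in D}u(ct,y,t)=1 .
\]
\end{theo}

The difficulty lies in Theorem \ref{th:low}. An exponential change of measure with
parameter $\lambda$ gives information only near the speed $\mu'(\lambda)$. The same
is true of the usual subsolutions with profile $e^{-\lambda x}\cos(\epsilon x)$
(see \cite{JZ} for a recent use). In \cite{NX}, however, $\mu$ is not known to be
differentiable. For this reason a rate function is built there by a second
subadditive argument, proved convex, identified by duality, and extended to time
windows $[(1-\kappa)t,t]$. This takes two Harnack-type inequalities, one of them
adapted from \cite{CM}, as well as entropy and concentration bounds for Gaussian
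fields. Freidlin's bootstrap and stopping time arguments then complete the proof.

We avoid these steps by never choosing $\lambda$. Near any point, a wide Gaussian
resembles a multiple of $e^{-\lambda x}$ for some $\lambda$. In a frame moving at
speed $c$, that exponential grows at rate $\mu(\lambda)-c\lambda$, and
\begin{equation}\label{young}
\mu(\lambda)-c\lambda\ge-H(c)\qquad\text{for every }\lambda
\end{equation}
by the definition of $H$. So the whole Gaussian should grow at rate at least
$-H(c)$, whatever the regularity of $\mu$. Lemma \ref{lem:gauss} makes this exact.
Since the solution develops Gaussian tails, a small multiple of the profile fits
underneath it, and no cutoff in space is needed.

Several ingredients are borrowed. The proof of Theorem \ref{th:up} and the use of
Kingman's theorem for $\mu$ follow \cite{NX}. Proving $u\ge e^{-o(t)}$ before
$u\to1$ is Freidlin's strategy \cite{FR}. Iterating a truncated linear operator on
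a fixed profile goes back to Weinberger \cite{We}. Freezing the slope of a slowly
varying exponent is the idea behind the perturbed test function method \cite{Ev}
and the subsolutions of Nadin and Rossi \cite[Section 4.1]{NR}. Gaussian
subsolutions were used by Finkelshtein and Tkachov \cite{FT} for the hair-trigger
effect. What we have not found in the literature is the use of
Lemma \ref{lem:gauss} to pass directly from the limit (\ref{mu}) to the sharp speed.

Section 2 contains the notation and the proof of Theorem \ref{th:up}. In Section 3
we deduce Theorem \ref{th:low} from an exponential lower bound,
Lemma \ref{lem:low}, which is proved in Section 4. Section 5 has closing remarks.
The Lyapunov exponent is constructed in the Appendix. The outside tools are the
Feynman-Kac formula, the parabolic comparison principle, and the ergodic theorems
of Birkhoff and Kingman.

\section{Proof of Theorem \ref{th:up}}

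For $0\le s\le t$ and $y\in D$, put
\[
I^y_{s,t}=\int_0^{t-s}b(y+W_2(r),t-r)\,dr,\qquad
\phi_\lambda(y;s,t)=E\big[e^{-\lambda I^y_{s,t}}\big].
\]
The variable $I^y_{s,t}$ is independent of $W_1$, and along every path
\begin{equation}\label{Ibound}
\abs{I^y_{s,t}}\le\int_s^t\beta(r)\,dr .
\end{equation}
By the Feynman-Kac formula, the bounded solution of $w_t=\frac12\Delta w+bw_x$
that equals $v$ at time $s$ is
\[
(U_{s,t}v)(x,y)=E\Big[v\big(x+I^y_{s,t}+W_1(t-s),\,y+W_2(t-s)\big)\Big].
\]
The comparison principle applies because $b$ is bounded on bounded time intervals
and $f$ is Lipschitz. It gives $0\le u\le1$ and, as $0\le f(u)\le f'(0)u$,
\begin{equation}\label{sandwich}
U_{0,t}u_0\le u(\cdot,t)\le e^{f'(0)t}\,U_{0,t}u_0 .
\end{equation}

The next lemma contains everything we use about the randomness of $b$. It is proved
in the Appendix, together with Lemma \ref{lem:mu} and the identity
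\begin{equation}\label{murho}
\mu(\lambda)=f'(0)+\lambda^2/2+\rho(\lambda).
\end{equation}

\begin{lem}\label{lem:blocks}
There is a deterministic function $\rho:\R\to\R$ with the following property. For
almost every $\hat\omega$ there is a number $\bar\beta<\infty$ such that, for each
integer $k\ge0$,
\begin{align}
\lim_{T\to\infty}\frac1T\int_{kT}^{(k+1)T}\beta(r)\,dr&=\bar\beta,\label{betalim}\\
\lim_{T\to\infty}\frac1T\log\phi_\lambda(y;kT,(k+1)T)&=\rho(\lambda).\label{rholim}
\end{align}
The second limit is uniform for $y\in D$ and $\lambda$ in bounded sets.
\end{lem}

We fix such an $\hat\omega$ until the end of Section 4. In particular, the
exceptional set in the two theorems does not depend on $u_0$, $F$ or $K$.

For any $\lambda$ we have $u_0(x)\le e^{\abs\lambda R-\lambda x}$. Hence
(\ref{sandwich}), (\ref{murho}) and (\ref{rholim}) with $k=0$ give
\begin{equation}\label{upper}
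u(ct,y,t)\le e^{\abs\lambda R+(f'(0)+\lambda^2/2-c\lambda)t}\,\phi_\lambda(y;0,t)
=e^{(\mu(\lambda)-c\lambda)t+o(t)},
\end{equation}
where the $o(t)$ is uniform in $c\in\R$ and $y\in D$. The closed set $F$ is disjoint
from $[c_*,c^*]$, so it lies at a distance $2\delta>0$ from this interval. Take
$\lambda>0$ with $\mu(\lambda)\le(c^*+\delta)\lambda$. For all $c\ge c^*+2\delta$, the
right side of (\ref{upper}) is then at most $e^{-\delta\abs\lambda t+o(t)}$. For
$c\le c_*-2\delta$ the same bound follows from a $\lambda<0$ with
$\mu(\lambda)\le(c_*-\delta)\lambda$. \qed

\section{Proof of Theorem \ref{th:low}}

Two lower bounds are needed. Write $H^+=\max(H,0)$. The first bound, proved in the
next section, says in particular that $u$ is not exponentially small behind the
front.

\begin{lem}\label{lem:low}
For every compact set $K\subset\R$,
\[
\liminf_{t\to\infty}\ \inf_{c\in K,\,y\in D}
\Big[\frac1t\log u(ct,y,t)+H^+(c)\Big]\ge0 .
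\]
\end{lem}

The second bound deals with the nonlinearity. For $h\in(0,1)$ let
\[
\zeta_h=\inf_{0<u\le h}\frac{f(u)}{u}.
\]
Then $0<\zeta_h\le f'(0)$, and $\zeta_h\to f'(0)$ as $h\to0$.

\begin{lem}\label{lem:comp}
For $h\in(0,1)$ and $0<s<t$,
\[
u(\cdot,t)\ge U_{s,t}\Big[\min\big\{h,\ e^{\zeta_h(t-s)}u(\cdot,s)\big\}\Big].
\]
\end{lem}
{\bf Proof:} Let $v$ be the function in brackets, and set
$w(\cdot,r)=e^{-\zeta_h(t-r)}U_{s,r}v$ for $s\le r\le t$. Since $0\le w\le h$,
\[
\partial_rw-\tfrac12\Delta w-bw_x=\zeta_hw\le f(w).
\]
Also $w(\cdot,s)\le u(\cdot,s)$. By comparison,
$U_{s,t}v=w(\cdot,t)\le u(\cdot,t)$. \qed

We now prove Theorem \ref{th:low}. Fix $h\in(0,1)$, and choose $\delta>0$ so that
$K'=K+[-\delta,\delta]$ lies in $\{H<0\}$. Let
\begin{equation}\label{M}
M=1+\bar\beta+\max_{c\in K}\abs c,\qquad J_k=cT+I^y_{kT,(k+1)T}.
\end{equation}
By (\ref{Ibound}) and (\ref{betalim}), for each fixed $k$ and all large $T$,
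\begin{equation}\label{J}
\abs{J_k}\le MT\qquad\text{for all }c\in K,\ y\in D\text{ and all paths.}
\end{equation}
Fix an integer $N\ge(M+1)/\delta$ and write $t=(N+1)T$. Since $H^+=0$ on $K'$,
Lemma \ref{lem:low} shows that for large $T$,
\[
e^{\zeta_hT}u(x,y,NT)\ge h\qquad\text{whenever }x/(NT)\in K',\ y\in D .
\]
If $c\in K$ and $\abs{W_1(T)}\le T$, then
\[
\frac{ct+I^y_{NT,t}+W_1(T)}{NT}=c+\frac{J_N+W_1(T)}{NT}\in K' .
\]
Lemma \ref{lem:comp} with $s=NT$ and Chebyshev's inequality therefore give
\[
\inf_{c\in K,\,y\in D}u(ct,y,t)\ge h\,P\big(\abs{W_1(T)}\le T\big)\ge h\,(1-1/T).
\]
Let $t\to\infty$ and then $h\to1$. \qed

\section{Proof of Lemma \ref{lem:low}}

The following inequality takes the place of the large deviation estimates
of \cite{NX}.

\begin{lem}\label{lem:gauss}
Let $T,M>0$, $m\ge1$ and $g(x)=e^{-x^2/(2mT)}$. Let $J$ be a random variable
independent of $W_1$, with $\abs J\le MT$. Then for every $x\in\R$,
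\[
E\big[g(x+J+W_1(T))\big]\ \ge\ \frac12\,e^{-M^2T/(2m)}\,g(x)\,
\inf_{\lambda\in\R}E\big[e^{\lambda^2T/2-\lambda J}\big].
\]
\end{lem}
{\bf Proof:} Averaging over $W_1(T)$ convolves two Gaussians, so the left side
equals
\[
\sqrt{\frac m{m+1}}\ E\Big[\exp\Big(-\frac{(x+J)^2}{2(m+1)T}\Big)\Big].
\]
The square root is at least $1/2$. With $\lambda=x/((m+1)T)$,
\begin{align*}
\frac{x^2}{2mT}-\frac{(x+J)^2}{2(m+1)T}
&=\frac{m+1}{m}\,\frac{\lambda^2T}{2}-\lambda J-\frac{J^2}{2(m+1)T}\\
&\ge\frac{\lambda^2T}{2}-\lambda J-\frac{M^2T}{2m}.
\end{align*}
Exponentiate and take the expectation. \qed

Fix a compact set $K$ and $\epsilon\in(0,1)$. Define $M$ and $J_k$ by (\ref{M}), so
that (\ref{J}) holds. Choose, in this order, a level $h\in(0,1)$, an integer $m$, a
constant $C$ and an integer $N$ with
\[
\zeta_h\ge f'(0)-\epsilon,\qquad m\ge M^2/\epsilon,\qquad
C=4mM^2+f'(0)+1,\qquad N\ge C/\epsilon .
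\]
Note that $N>2m$. Divide $[0,t]$ into $N$ blocks of length $T=t/N$, and let $g$ be as
in Lemma \ref{lem:gauss}. We claim that for large $T$ and $k=2m,\dots,N$,
\begin{equation}\label{claim}
u(x+ckT,y,kT)\ge a_k\,g(x),\qquad a_k=e^{-CT-k(H^+(c)+3\epsilon)T},
\end{equation}
for all $x\in\R$, $y\in D$ and $c\in K$. At $k=N$ and $x=0$ this yields
\[
\frac1t\log u(ct,y,t)\ge-H^+(c)-3\epsilon-\frac CN\ge-H^+(c)-4\epsilon ,
\]
which proves Lemma \ref{lem:low}. In the three steps below, the threshold for $T$
does not depend on $x$, $y$ or $c$. It does not depend on $k$ either, because $N$ is
fixed.

\medskip\noindent
{\bf Step 1:} We check (\ref{claim}) for $k=2m$. Put $s=2mT$, so that
$g(x)=e^{-x^2/s}$. By (\ref{Ibound}) and (\ref{betalim}), the variable
$J=cs+I^y_{0,s}$ satisfies $\abs J\le Ms$ for large $T$. Hence
$(x+J-x')^2\le2x^2+2(Ms+R)^2$ for $\abs{x'}\le R$. By (\ref{sandwich}),
\begin{align*}
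u(x+cs,y,s)&\ge E\int_{-R}^{R}\frac{e^{-(x+J-x')^2/(2s)}}{\sqrt{2\pi s}}\,u_0(x')\,dx'\\
&\ge\frac{\norm{u_0}_{L^1}}{\sqrt{2\pi s}}\,e^{-(Ms+R)^2/s}\,g(x)
\ \ge\ e^{-2M^2s}g(x)
\end{align*}
for large $T$. This suffices, since $2M^2s\le CT$.

\medskip\noindent
{\bf Step 2:} We apply Lemma \ref{lem:gauss} on one block. Let $k<N$ and let $T$ be
large. For $\abs\lambda\le2M$, (\ref{rholim}), (\ref{murho}) and (\ref{young}) give
\[
\frac1T\log E\big[e^{\lambda^2T/2-\lambda J_k}\big]
\ge\mu(\lambda)-c\lambda-f'(0)-\epsilon\ge-H(c)-f'(0)-\epsilon .
\]
For $\abs\lambda>2M$ the left side is nonnegative by (\ref{J}). It therefore again
exceeds the last expression, because $H\ge-f'(0)$. Moreover
$\frac12e^{-M^2T/(2m)}\ge e^{-\epsilon T}$ for large $T$, by the choice of $m$. Thus
\begin{equation}\label{block}
E\big[g(x+J_k+W_1(T))\big]\ge e^{-(H(c)+f'(0)+2\epsilon)T}g(x).
\end{equation}

\medskip\noindent
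{\bf Step 3:} Suppose that (\ref{claim}) holds for some $k<N$. By the choice of $C$,
we have $e^{\zeta_hT}a_k\,g\le e^{-T}\le h$ for large $T$. Consequently
\[
\min\big\{h,\ e^{\zeta_hT}u(x,y,kT)\big\}\ge e^{\zeta_hT}a_k\,g(x-ckT)
\]
for all $x$ and $y$. Lemma \ref{lem:comp} and (\ref{block}) now give
\begin{align*}
u(x+c(k+1)T,y,(k+1)T)&\ge e^{\zeta_hT}a_k\,E\big[g(x+J_k+W_1(T))\big]\\
&\ge e^{-(H(c)+3\epsilon)T}a_k\,g(x)\ \ge\ a_{k+1}\,g(x).
\end{align*}
This proves (\ref{claim}) by induction, and with it Lemma \ref{lem:low}. \qed

\section{Conclusions}

The variational formula (\ref{H}) follows from comparison with one moving Gaussian.
Sections 2--4 concern a single realization of the shear, so they apply to any shear,
random or not, that satisfies A1, (\ref{betalim}) and (\ref{rholim}). They also give
the exact decay rate ahead of the front: combining Lemma \ref{lem:low} with
(\ref{upper}) and $u\le1$, we obtain
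\[
\lim_{t\to\infty}\frac1t\log u(ct,y,t)=-H^+(c)\qquad\text{for all }c\in\R,\ y\in D .
\]
The argument exploits the shear structure, through (\ref{Ibound}) and the
independence of $I^y_{s,t}$ and $W_1$. We make no claim about the general flows
of \cite{NX2}.

\section{Appendix: Lyapunov Exponent $\mu(\lambda)$}

Here we prove Lemmas \ref{lem:blocks} and \ref{lem:mu}. We use Kingman's theorem
\cite{Ki} in the following form. If $\tau$ preserves $Q$, and $A_1,A_2,\dots$ are
integrable with $A_{i+j}\le A_i+A_j\circ\tau^i$ and $\inf_jE_Q[A_j]/j>-\infty$, then
$A_j/j$ converges almost surely to a finite limit. The additive case is Birkhoff's
theorem.

\medskip\noindent
{\bf Proof of Lemma \ref{lem:blocks}:}
Apply Birkhoff's theorem to $\tau_1$ and $\int_0^1\beta$, which is integrable by A2
and A4$'$. Since $\int_0^t\beta$ is monotone in $t$, we find that almost surely
$\int_0^t\beta=\bar\beta t+o(t)$ for real $t\to\infty$, with $\bar\beta<\infty$. Taking
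differences gives (\ref{betalim}), and also $\int_j^{j+2}\beta=o(j)$.

Fix $\lambda$ and write $\phi=\phi_\lambda$. For $s\le t$, the Markov property of
$W_2$ at time $t-s$ gives
\begin{equation}\label{markov}
\phi(y;0,t)=E\Big[e^{-\lambda I^y_{s,t}}\,\phi\big(y+W_2(t-s);0,s\big)\Big].
\end{equation}
Let $A_t=\log\max_y\phi(y;0,t)$. By A2,
$\log\max_y\phi(y;s,t)=A_{t-s}\circ\tau_s$. Hence (\ref{markov}) and (\ref{Ibound})
imply
\[
A_t\le A_s+A_{t-s}\circ\tau_s,\qquad \abs{A_t}\le\abs\lambda\int_0^t\beta .
\]
The maps $\tau_i$ and $\tau_1^i$ act identically on $b$, so Kingman's theorem applies.
Thus $A_j/j$ converges almost surely along the integers to a finite limit
$\rho(\lambda)$.

Next we pass to all $y$ and to real times. For $1\le r\le2$, the density of $W_2(r)$
on the torus $D$ lies between $1/C_0$ and $C_0$ for some constant $C_0$, since the
heat kernel is continuous and positive. So (\ref{markov}) with $s=j$ and
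(\ref{Ibound}) yield
\[
\Big|\log\phi(y;0,t)-\log\int_D\phi(y';0,j)\,dy'\Big|
\le\log C_0+\abs\lambda\int_j^{j+2}\beta=o(j)
\]
for all $(y,t)\in D\times[j+1,j+2]$. On this set $\log\phi(y;0,t)$ therefore
oscillates by $o(j)$, and one of its values is $A_{j+1}$. It follows that, almost
surely,
\begin{equation}\label{uniform}
\log\phi(y;0,t)=\rho(\lambda)t+o(t)\qquad\text{uniformly in }y\in D .
\end{equation}

The limit is deterministic. Indeed, $\abs{I^y_{0,t}-I^y_{s,t}}\le\int_0^s\beta$ along
every path, so $\abs{A_t-A_{t-s}\circ\tau_s}\le\abs\lambda\int_0^s\beta$ for every
$\hat\omega$. Hence $\limsup_{t\to\infty}A_t/t$ is invariant under every $\tau_s$, and
it is almost surely constant by A3.

For the later blocks, note that (\ref{markov}) implies
\[
\min_{y'}\phi(y';0,s)\le\frac{\phi(y;0,t)}{\phi(y;s,t)}\le\max_{y'}\phi(y';0,s).
\]
Take $s=kT$ and $t=(k+1)T$, and use (\ref{uniform}). This proves (\ref{rholim}) for
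the fixed $\lambda$, uniformly in $y$.

Finally, discard one null set so that this holds for all rational $\lambda$. By
(\ref{Ibound}) and (\ref{betalim}), for large $T$ the functions
\begin{equation}\label{family}
\lambda\mapsto\frac1T\log\phi_\lambda(y;kT,(k+1)T),\qquad y\in D,
\end{equation}
are Lipschitz with constant $\bar\beta+1$. So $\rho$ extends from the rationals to a
deterministic Lipschitz function on $\R$, and (\ref{rholim}) holds uniformly for
$y\in D$ and $\lambda$ in bounded sets. \qed

\noindent
{\bf Proof of Lemma \ref{lem:mu}:}
Since $X^{z,t}(t)=x+W_1(t)+I^y_{0,t}$, independence gives
\[
E\big[e^{-\lambda X^{z,t}(t)}\big]=e^{-\lambda x+\lambda^2t/2}\,\phi_\lambda(y;0,t).
\]
Thus (\ref{mu}) holds with $\mu$ given by (\ref{murho}). The functions (\ref{family})
vanish at $0$ and are convex by H\"older's inequality, so $\rho(0)=0$ and $\rho$ is
convex. As $\rho$ is Lipschitz, $\mu(\lambda)/\abs\lambda\to\infty$. Replacing $b$ by
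$-b$ turns $\phi_\lambda$ into $\phi_{-\lambda}$. If the two fields have the same law,
the deterministic function $\rho$ is therefore even. Convexity then gives
$\rho\ge\rho(0)=0$, so that $\mu(\lambda)\ge f'(0)+\lambda^2/2>0$. \qed

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and G. Nadin,
{\em Asymptotic spreading for general heterogeneous Fisher-KPP type equations},
Mem. Amer. Math. Soc. 280 (2022), no. 1381.

\bibitem{CM} M. Cranston and T. Mountford,
{\em Lyapunov exponent for the parabolic Anderson model in $\R^d$},
J. Funct. Anal. 236 (2006), pp. 78--119.

\bibitem{Ev} L. C. Evans,
{\em The perturbed test function method for viscosity solutions of nonlinear PDE},
Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), pp. 359--375.

\bibitem{ES} L. C. Evans and P. E. Souganidis,
{\em A PDE approach to geometric optics for certain semilinear parabolic equations},
Indiana Univ. Math. J. 38 (1989), pp. 141--172.

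\bibitem{Fe} X. Fernique,
{\em Int\'egrabilit\'e des vecteurs gaussiens},
C. R. Acad. Sci. Paris S\'er. A 270 (1970), pp. 1698--1699.

\bibitem{FT} D. Finkelshtein and P. Tkachov,
{\em The hair-trigger effect for a class of nonlocal nonlinear equations},
Nonlinearity 31 (2018), pp. 2442--2479.

\bibitem{FR} M. I. Freidlin,
``Functional Integration and Partial Differential Equations'',
Ann. Math. Stud. 109, Princeton University Press, 1985.

\bibitem{GF} J. G\"artner and M. I. Freidlin,
{\em On the propagation of concentration waves in periodic and random media},
Soviet Math. Dokl. 20 (1979), pp. 1282--1286.

\bibitem{JZ} Z. Jin and T. Zhou,
{\em Spreading speeds for nonlocal Fisher-KPP equations with time-dependent
asymmetric kernels}, arXiv:2606.15226, 2026.

\bibitem{Ki} J. F. C. Kingman,
{\em The ergodic theory of subadditive stochastic processes},
J. Roy. Statist. Soc. Ser. B 30 (1968), pp. 499--510.

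\bibitem{MS} A. Majda and P. E. Souganidis,
{\em Large scale front dynamics for turbulent reaction-diffusion equations with
separated velocity scales}, Nonlinearity 7 (1994), pp. 1--30.

\bibitem{NR} G. Nadin and L. Rossi,
{\em Transition waves for Fisher-KPP equations with general time-heterogeneous and
space-periodic coefficients}, Anal. PDE 8 (2015), pp. 1351--1377; arXiv:1603.00428.

\bibitem{NX} J. Nolen and J. Xin,
{\em Variational principle of KPP front speeds in temporally random shear flows with
applications}, arXiv:math/0509263, 2005. Published version: Comm. Math. Phys. 269
(2007), pp. 493--532.

\bibitem{NX2} J. Nolen and J. Xin,
{\em Asymptotic spreading of KPP reactive fronts in incompressible space-time random
flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), pp. 815--839.

\bibitem{Ro} L. Rossi,
{\em Freidlin-G\"artner formula and asymptotic profile in reaction-diffusion
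equations}, arXiv:2604.27556, 2026.

\bibitem{Sh} W. Shen,
{\em Variational principle for spreading speeds and generalized propagating speeds in
time almost periodic and space periodic KPP models},
Trans. Amer. Math. Soc. 362 (2010), pp. 5125--5168.

\bibitem{We} H. F. Weinberger,
{\em Long-time behavior of a class of biological models},
SIAM J. Math. Anal. 13 (1982), pp. 353--396.

\bibitem{Xin} J. Xin,
{\em Front propagation in heterogeneous media},
SIAM Review 42 (2000), pp. 161--230.

\bibitem{ZZ} Y. P. Zhang and A. Zlato\v{s},
{\em Homogenization for space-time-dependent KPP reaction-diffusion equations and
G-equations}, arXiv:2202.08254, 2022.

\end{thebibliography}

\end{document}
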